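\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CL}{{\rm CL}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Trbar}{\overline{\rm Tr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
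\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator*{\LIM}{LIM}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}
\title{Traces on algebras of invariant pseudodifferential operators
and the $L^2$--index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a unimodular linear Lie group $G$ with finitely many components act properly
and cocompactly on a manifold. We determine when the $L^2$--trace extends to a
trace on the invariant classical pseudodifferential operators of all orders. The
$L^2$--index is the only obstruction, and it is present exactly if $G$ is
reductive and has a compact Cartan subgroup with a non--isolated fixed point.
For $G=\R^p$ we recover the extended trace of Melrose and Lesch--Pflaum. The
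proof rests on a counterpart of Harish-Chandra's limit formula for all
non--reductive unimodular Lie algebras. As applications we obtain
eta--homomorphisms for noncommutative groups and, on closed manifolds, a homotopy
invariant eta--invariant and a determinant without multiplicative anomaly.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a unimodular Lie group with finitely many components and Lie algebra
$\fg$. Suppose that $G$ acts properly, with compact quotient, on a smooth
manifold $M$ of dimension $n\ge1$, and let $E$ be a $G$--vector bundle over $M$.
The properly supported, $G$--invariant, $\log$--polyhomogeneous
pseudodifferential operators on $E$ form an algebra $\CL^*_G(M,E)$. It contains
the spaces $\CL^m_G(M,E)$ of classical operators. Operators of order less than
$-n$ have an $L^2$--trace $\tr_G$, and we ask whether it extends to a trace on
the whole algebra.

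Two cases are well understood, and their answers are opposite. If $G$ is trivial
there is no extension, since the commutator of an elliptic operator with its
parametrix may have nonzero trace. What remains are the residue of {\sc Wodzicki}
\cite{Wod} and {\sc Guillemin} \cite{Gui} and, for non--integer orders, the
functional of {\sc Kontsevich} and {\sc Vishik} \cite{KV}. If $G=\R^p$ acts by
translations on $M_0\times\R^p$, invariant operators are parameter dependent
operators on $M_0$. Here an extension was found by {\sc Melrose} \cite{Mel} for
$p=1$ and by {\sc Lesch} and {\sc Pflaum} \cite{LP} for all $p$. It underlies
their eta--invariants and the divisor flows of \cite{LMP}. The construction
proceeds by differentiation in the parameter. This has no analogue for a group
like ${\rm SL}(2,\R)\ltimes\R^2$, which has neither a center nor characters.

Our main result answers the question for all linear groups, that is for groups
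with a faithful finite--dimensional representation, and for all their proper
cocompact actions.

\begin{theorem}\label{main}
If $G$ is linear, the following are equivalent:
\begin{enumerate}
\item For every $E$ there is a trace $\Trbar$ on $\CL^*_G(M,E)$ which equals
$\tr_G$ on operators of order less than $-n$.
\item For every $E$ there is a trace on $\CL^0_G(M,E)$ which equals $\tr_G$ on
smoothing operators.
\item For every $E$, each elliptic operator in $\CL^0_G(M,E)$ has $L^2$--index
zero.
\item Either $\fg$ is not reductive, or every torus $T\subset G$ with
$\dim T=\rank\fg$ has at most isolated fixed points in $M$.
\end{enumerate}
If $\dim G>0$ and the action is locally free, {\rm (i)} holds even when $G$ is not
linear.
\end{theorem}

The operators in (iii) act from a bundle to itself. For trivial $G$ condition
(iv) fails with $T=\{e\}$, while $\R^p$ contains no torus of dimension $p$. So
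the theorem explains both cases above. It also shows that the behaviour of $\R^p$
is the usual one. The trace extends
\begin{itemize}
\item on every homogeneous space $G/H$ with $G$ linear and $H$ compact, in
particular on all symmetric spaces of noncompact type (a Cartan subalgebra
contained in $\fh$ has no zero weight in $\fg/\fh$);
\item for every action of a linear group which is not reductive, or which has no
compact Cartan subgroup, such as ${\rm SL}(3,\R)$ or ${\rm SL}(2,\C)$;
\item on every closed manifold on which a torus acts with isolated fixed points.
\end{itemize}

We regularize by means of the group. If the vector field of $Y\in\fg$ has only
nondegenerate zeros, then $P\circ\exp(\eps Y)$ has a distributional trace for
every compactly supported pseudodifferential operator $P$ and small $\eps>0$. To
return to $\eps=0$ without losing the trace property, the Dirac distribution on
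$\fg$ has to be approximated by \emph{invariant} distributions carried by such
elements $Y$. For reductive $\fg$ this is achieved by the limit formula of
{\sc Harish-Chandra} \cite{HC}. For the other Lie algebras we prove the following
result.

\begin{theorem}\label{limit}
Let $\fg\subset\mathfrak{gl}(N,\R)$ be a unimodular Lie algebra which is not
reductive. Then the Dirac distribution at $0$ is the value at $s=0$ of a
holomorphic family of invariant distributions $\Delta_s$, homogeneous of degree
$s-\dim\fg$, which are supported in the cone $\cN$ of nilpotent matrices in $\fg$.
\end{theorem}

In Section \ref{sec:eta} we extend Melrose's eta--homomorphism to noncommutative
groups. For closed $M$ we show that, under condition (iv), the spectral
eta--invariant of an invariant operator is the sum of a symbolic term and a
homotopy invariant. Moreover, the modulus of the Fredholm determinant extends to
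a multiplicative function on invertible invariant elliptic operators.

Several ingredients are taken from earlier work. The distributional trace goes
back to {\sc Atiyah} and {\sc Bott} \cite{AB}, and the use of a non--integer
degree of homogeneity to remove anomalies to \cite{KV}. For $\tr_G$ and the
$L^2$--index we rely on {\sc Connes} and {\sc Moscovici} \cite{CM} and on
{\sc Wang} \cite{Wang}. Orbital integrals serve as traces on smoothing operators
in the work of {\sc Hochs} and {\sc Wang} \cite{HW}. The recursion used for
Theorem \ref{limit} is modelled on {\sc Duflo}'s theory of linear forms of
unipotent type \cite{Duf}. Related results on generic coadjoint stabilizers and
on conic orbits can be found in \cite{DKT,Yak}.

We do not claim that $\Trbar$ is unique. The role of linearity is discussed in
Remark \ref{nonlinear}.

\section{Review of invariant pseudodifferential operators}

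We fix invariant metrics on $M$ and $E$ and a Haar measure on $G$. For $m\in\R$
let $\CL^{m,k}(M,E)$ consist of the operators whose local symbols have expansions
\[
 a(x,\xi)\sim\sum_{j\ge0}\sum_{l=0}^k a_{m-j,l}(x,\xi)\log^l|\xi|,
\]
where $a_{m-j,l}$ is homogeneous of degree $m-j$ in $\xi$ (cf.~\cite{Les}). The
classical operators are those in $\CL^m=\CL^{m,0}$, and $\CL^*$ is the linear
span of all $\CL^{m,k}$. The subscript $G$ indicates invariant, properly supported
operators, and the subscript $c$ indicates a compactly supported kernel.

Choose $0\le c\in C_0^\infty(M)$ such that the translates $c_h(x)=c(h^{-1}x)$
satisfy $\int_Gc_h\,dh=1$. For an invariant operator $A$ with continuous kernel
$k_A$ one puts
\[
 \tr_G(A)=\int_Mc(x)\tr k_A(x,x)\,dx .
\]
The following facts are contained in \cite[Sec.~2, 3]{Wang}. The functional
$\tr_G$ does not depend on $c$, and $\tr_G(AR)=\tr_G(RA)$ for $A\in\CL^*_G$,
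$R\in\CL_G^{-\infty}$. Every invariant principal symbol belongs to an invariant
operator. An elliptic $A\in\CL^0_G$ has a parametrix $B\in\CL^0_G$, and its
$L^2$--index is
\begin{equation}\label{index}
 \ind_G(A)=\tr_G(1-BA)-\tr_G(1-AB)=\tr_G([A,B]).
\end{equation}

Now let $Z\subset M$ be compact and let $P\in\CL^*_c(M,E)$ have support in
$Z\times Z$. Suppose that $g\in G$ satisfies $\det(1-dg_x)\ne0$ at each of its
fixed points $x\in Z$. Then the conormal bundle of the graph of $g$ misses the
wave front set of $k_P$. By \cite[Thm.~8.2.4]{Hor} the \emph{flat trace}
\begin{equation}
 \theta_P(g):=\int_M\tr\big(k_P(x,gx)\circ g\big)\,dx
\end{equation}
is defined. For smoothing $P$ it is the trace of $Pg$.

\begin{lemma}\label{flat}
Let $B\in\CL^*_G(M,E)$ and $h\in G$. If the fixed points of $g$ in a sufficiently
large compact set are nondegenerate, then
\[
 \theta_{PB}(g)=\theta_{BP}(g),\qquad \theta_{hPh^{-1}}(g)=\theta_P(h^{-1}gh).
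\]
\end{lemma}
\begin{proof}
For smoothing $P$ this follows from $Bg=gB$ and the cyclicity of the trace. An
operator of order $m$ is the limit, in the symbol topology of order $m+1$, of
smoothing operators supported in a fixed compact set. The kernels in question
then converge as distributions with wave front set conormal to the diagonal, and
the pull--back is sequentially continuous.
\end{proof}

For $Y\in\fg$ let $Y_M$ be the induced vector field. We call $Y$
\emph{nondegenerate} if all zeros of $Y_M$ are nondegenerate. Equivalently, $Y$
does not lie in the Lie algebra of the stabilizer of any nonzero covector. The
elements whose zeros in $Z$ are nondegenerate form an open cone
$\Omega_Z\subset\fg$.

\begin{theorem}\label{expansion}
Let $P\in\CL^{m,k}_c(M,E)$ have support in $Z\times Z$ and let
$Q\subset\Omega_Z$ be compact. For small $\eps>0$ the function
$Y\mapsto\theta_P(\exp\eps Y)$ is defined and smooth near $Q$, and
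\begin{equation}\label{exp}
 \theta_P(\exp\eps Y)=\sum_{a\le0}\sum_{l\ge0}u_{a,l}(Y)\,\eps^a\log^l\eps
 +R_\eps(Y).
\end{equation}
The sum is finite, the $u_{a,l}$ are smooth, and there is $\delta=\delta(m)>0$
such that $R_\eps$ and all its $Y$--derivatives are $O(\eps^\delta)$ on $Q$. If
$m<-n$, the sum reduces to the constant $\tr P$.

If $P$ depends smoothly on a parameter, with $m,k,Z$ fixed, then so do $u_{a,l}$
and $R_\eps$, and the estimates hold locally uniformly for all parameter
derivatives.
\end{theorem}
\begin{proof}
In a coordinate patch write
\[
 x-\exp(\eps Y)x=\eps\,v(x,\eps,Y).
\]
Then $v$ is smooth and $v(x,0,Y)=-Y_M(x)$. Hence, for small $\eps\ge0$ and $Y$
near $Q$, the matrix $\partial_xv$ is invertible at the zeros of $v$ near $Z$. In
particular the flat trace is defined.

For smoothing $P$ the claim is Taylor's formula. By a partition of unity we may
therefore assume that $P$ is supported in a coordinate patch over which $E$ is
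trivial. Then $k_P(x,y)=\kappa(x,x-y)$, where $\kappa(x,\cdot)$ is the inverse
Fourier transform of the complete symbol, and
\[
 \theta_P(\exp\eps Y)=\int\tr\big(\kappa(x,\eps v(x,\eps,Y))\,
 \gamma(x,\eps Y)\big)\,dx
\]
with a smooth matrix function $\gamma$.

Extend each $\log$--homogeneous component of the symbol to a distribution in
$\xi\in\R^n$ by taking finite parts, and apply the inverse Fourier transform.
Given $r$, we obtain
\[
 \kappa=\sum_{j<J}\kappa_j+\kappa',\qquad
 \kappa_j(x,\eps z)=\eps^{j-m-n}\sum_{l=0}^{k+1}\kappa_{j,l}(x,z)\log^l\eps ,
\]
where $\kappa'$ is of class $C^r$ if $J$ is large. The $\kappa_{j,l}$ are smooth,
compactly supported functions of $x$ with values in distributions in $z$, and they
are smooth for $z\ne0$. Each integral
\[
 \int\tr\big(\kappa_{j,l}(x,v(x,\eps,Y))\,\gamma(x,\eps Y)\big)\,dx
\]
is smooth in $(\eps,Y)$ up to $\eps=0$. Indeed, away from the zeros of $v$ the
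integrand is smooth, and near a zero we can use $z=v(x,\eps,Y)$ as the variable of
integration. The contribution of $\kappa'$ is of class $C^r$ in $(\eps,Y)$.

Taylor expansion in $\eps$ now gives \eqref{exp}, with exponents taken from
$\{0\}\cup\{j-m-n\mid j\ge0\}$. The coefficients of such an expansion are unique,
so they do not depend on $r$. All steps are compatible with parameters. If $m<-n$
the kernel is continuous, so the left hand side of \eqref{exp} tends to $\tr P$.
This determines the finite sum.
\end{proof}

\section{Invariant approximations of the Dirac distribution}

In this section $\fg\ne0$ is a real Lie algebra. Invariance refers to the
connected group ${\rm Int}(\fg)$ of inner automorphisms.

\begin{dfn}
Let $\cC\subset\fg$ be a closed invariant cone. A \emph{Riesz family} on $\cC$ is a
family of distributions $\Delta_s$ on $\fg$, holomorphic for $s$ near $0\in\C$,
such that for $f\in C_0^\infty(\fg)$
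\begin{enumerate}
\item $\Delta_s$ is invariant and $\supp\Delta_s\subset\cC$,
\item $\Delta_s(f(\lambda\,\cdot))=\lambda^{-s}\Delta_s(f)$ for $\lambda>0$,
\item $\Delta_0(f)=f(0)$.
\end{enumerate}
\end{dfn}

For abelian $\fg$ the Fourier transforms of $|\mu|^{-s}$ are an example. Theorem
\ref{limit} asserts the existence of a Riesz family on $\cN$. We first treat the
reductive case.

\begin{prop}\label{reductive}
Let $\fg$ be reductive. Let $\ft_1,\dots,\ft_r$ be abelian subalgebras of dimension
less than $\rank\fg$ which consist of $\ad$--semisimple elements. Then there is a
Riesz family on a cone $\cC$ with $\cC\cap\ft_i=\{0\}$ for all $i$.
\end{prop}
\begin{proof}
Let $\fj$ be a fundamental (maximally compact) Cartan subalgebra, $\fj'$ the set of
its regular elements and $J$ its centralizer in ${\rm Int}(\fg)$. Let $\pi$ be the
product of the positive roots and $\varpi$ the product of their coroots, viewed as
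a differential operator on $\fj$. Put
\[
 F_f(Y)=\pi(Y)\int_{{\rm Int}(\fg)/J}f(xY)\,dx,\qquad Y\in\fj'.
\]
We use the following results of Harish-Chandra (\cite{HC}, \cite[Sec.~8.4]{War}).
The function $F_f$ is smooth on $\fj'$ and has bounded support. For each constant
coefficient differential operator $q$ on $\fj$, $\sup_{\fj'}|qF_f|$ is a continuous
seminorm on $C_0^\infty(\fg)$. Finally there is a constant $C\ne0$ with
\[
 \lim_{\fj'\ni Y\to0}(\varpi F_f)(Y)=Cf(0).
\]

Each $\ft_i$ lies in a Cartan subalgebra. Hence an inner automorphism of $\fg_\C$
carries it to a real subspace $\ft_i'\subset\fj_\C$. Let $W$ be the Weyl group of
$\fj_\C$. Since $\dim\ft_i'<\dim\fj$, we can choose $Y_0\in\fj'\setminus\{0\}$
outside all $w\ft_i'$, $w\in W$. Define
\[
 \Delta_s(f)=-\frac1C\int_0^\infty t^s\,\frac d{dt}(\varpi F_f)(tY_0)\,dt,
 \qquad{\rm Re}\,s>-1 .
\]
Since $\pi$ and $\varpi$ have the same degree, $f\mapsto\varpi F_f$ commutes with
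dilations. Thus $\Delta_s$ is a Riesz family on the closure $\cC$ of
$\R_+\cdot{\rm Int}(\fg)Y_0$.

Suppose that $Y\in\ft_i$ is the limit of $t_\nu x_\nu Y_0$. Some homogeneous
invariant polynomial of positive degree does not vanish at $Y_0$, so $t_\nu$
converges to some $t\ge0$. Then all invariant polynomials agree at $Y$ and $tY_0$.
By Chevalley's restriction theorem the image of $Y$ in $\ft_i'$ is $W$--conjugate
to $tY_0$. The choice of $Y_0$ forces $t=0$ and $Y=0$.
\end{proof}

For the rest of the section $\fg\subset\mathfrak{gl}(N,\R)$ is unimodular and not
reductive. We will obtain $\Delta_s$ as the Fourier transform of $\rho^{-s}$, for an
invariant homogeneous function $\rho$ on $\fg^*$. To control the support, $\rho$
will be constant along the annihilators of certain subalgebras contained in $\cN$.

Let $\hat G\subset{\rm GL}(N,\R)$ be the Zariski closure of the connected group with
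Lie algebra $\fg$, and let $\hat\fg$ be its Lie algebra. We use standard facts on
algebraic Lie algebras (cf.~\cite[\S7]{BorLAG}). One has
\[
 \fa:=[\fg,\fg]=[\hat\fg,\hat\fg],
\]
and $\fa$ is algebraic. The group $\hat G$ normalizes $\fg$ and acts on it with
determinant one, because both conditions are algebraic. So it acts on $\fg^*$.
Since $\ad X$ maps $\hat\fg$ into $\fg$, we also get
\begin{equation}\label{unimod}
 \tr(\ad X|_{\hat\fg})=0,\qquad X\in\hat\fg .
\end{equation}

The unipotent radical of an algebraic Lie algebra of matrices is its largest ideal
consisting of nilpotent matrices. It is also the kernel of the trace form
$(X,Y)\mapsto\tr(XY)$. For $\xi\in\fg^*$ put $\fa_0=\fa$, $\fu_0=0$ and
\begin{equation}\label{recursion}
\begin{split}
 \fu_{i+1}(\xi)&=\text{the unipotent radical of }\fa_i(\xi),\\
 \fa_{i+1}(\xi)&=\fu_{i+1}(\xi)+
 \big\{X\in\fa_i(\xi)\ \big|\ \xi([X,\fu_{i+1}(\xi)])=0\big\}.
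\end{split}
\end{equation}
The second line is the sum of an algebraic ideal of $\fa_i$ and the Lie algebra of
a stabilizer. Hence all $\fa_i$ are algebraic subalgebras. The following
properties are immediate by induction.
\begin{itemize}
\item[(a)] $\fu_i\subset\fu_{i+1}\subset\fa_{i+1}\subset\fa_i$ and
$\fu_i\subset\cN$. Both sequences are constant for $i\ge d:=\dim\fa+1$.
\item[(b)] $\fa_i(\xi)$ and $\fu_i(\xi)$ depend semialgebraically and
$\hat G$--equivariantly on $\xi$, and they are unchanged under $\xi\mapsto t\xi$,
$t>0$.
\item[(c)] For $j\le i$, the subalgebras $\fa_j$ and $\fu_{j+1}$ are constant on the
affine space $L_i(\xi):=\xi+\fu_i(\xi)^\perp$.
\end{itemize}
We write $\fb=\fa_d$, $\fu=\fu_d$, $L=L_d$ and call $L(\xi)$ the \emph{leaf} through
$\xi$. By (b) and (c) the leaves form a partition of $\fg^*$ which is preserved by
$\hat G$ and by dilations. The ideal $[\fg,{\rm rad}\,\fg]\subset\fa$ consists of
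nilpotent matrices, and it is nonzero since $\fg$ is not reductive. It lies in
$\fu_1$, so
\begin{equation}\label{nonzero}
 \fu(\xi)\ne0\qquad\text{for all }\xi .
\end{equation}

\begin{lemma}\label{support}
Let $\phi$ be a Borel function on $\fg^*$ which is constant on leaves. If
$f\in C_0^\infty(\fg)$ vanishes on $\cN$ and $\phi\hat f$ is integrable, then
$\int_{\fg^*}\phi\hat f\,d\xi=0$.
\end{lemma}
\begin{proof}
We show by downward induction on $i$ that the Lebesgue integral of $\phi\hat f$ over
$L_i(\xi)$ vanishes whenever it converges absolutely. For $i=d$ the function $\phi$
is constant. By Fourier inversion the integral of $\hat f$ over $L(\xi)$ is a
multiple of $\int_{\fu(\xi)}f(Y)e^{-i\xi(Y)}dY$, which is zero by (a).

For $i<d$, property (c) shows that $L_i(\xi)$ is a union of \emph{parallel} affine
spaces $L_{i+1}(\zeta)$. So Fubini's theorem gives the induction step. Finally
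$L_0(\xi)=\fg^*$.
\end{proof}

Write $\xi\sim\zeta$ if $L(\zeta)=gL(\xi)$ for some $g\in\hat G$. This is a
semialgebraic equivalence relation compatible with dilations. Recall that every
semialgebraic equivalence relation admits a semialgebraic map which selects one
point from each class \cite[Ch.~6, \S1]{vdD}. The next lemma is the place where
unimodularity is essential.

\begin{lemma}\label{conic}
The semialgebraic set
$\Sigma=\{\xi\in\fg^*\mid t\xi\sim\xi\text{ for all }t>0\}$ has measure zero.
\end{lemma}
\begin{proof}
Otherwise $\Sigma$ has an interior point. Let $F$ be a semialgebraic selection map
for $\sim$. Outside a nowhere dense set, $F$ and all $\fu_i(\cdot)$ are smooth and
$F$ has locally constant rank. We fix such a point $\xi$ in the interior of $\Sigma$
and omit it from the notation. Put
\[
 \fs=\{Y\in\hat\fg\mid Y\xi\in\fu^\perp\}
 =\{Y\in\hat\fg\mid\xi([Y,\fu])=0\}.
\]
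By \eqref{recursion}, $\fs\cap\fa$ is contained in every $\fa_i$, and
\begin{equation}\label{bsum}
 \fb=\fu+(\fs\cap\fa).
\end{equation}

\emph{Step 1: the kernel of $dF$.} Let $Y\in\fs$. If the group $\exp(\R Y)$
preserves $L_i$, it normalizes $\fu_{i+1}$ by (b) and (c). It then fixes
$\xi|_{\fu_{i+1}}$ and so preserves $L_{i+1}$. By induction, $\fs$ lies in the Lie
algebra of the stabilizer $\hat G_L$ of $L$.

The class of $\xi$ is a smooth image of $\hat G\times_{\hat G_L}L$. Its dimension is
therefore at most $\dim\hat\fg/\fs+\dim\fu^\perp=\dim(\hat\fg\xi+\fu^\perp)$. Near
$\xi$ this class is a level set of $F$, with tangent space $\ker dF_\xi$. This space
contains $\hat\fg\xi$ and $\fu^\perp$. Hence
\begin{equation}\label{kernel}
 \ker dF_\xi=\hat\fg\xi+\fu^\perp .
\end{equation}

\emph{Step 2: a vector field vanishing at $\xi$.} The closed subgroup
$\{(t,g)\mid gL=e^tL\}$ of $\R\times\hat G$ projects onto $\R$ because
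$\xi\in\Sigma$. So there is $X\in\hat\fg$ with $\exp(tX)L=e^tL$ for all $t$. By (b)
and (c), $\ad X$ preserves all $\fu_i$ and $\fb$. Moreover
\begin{equation}\label{scaling}
 w:=X\xi-\xi\in\fu^\perp .
\end{equation}
Choose a smooth vector field $V$ near $\xi$ with $V(\zeta)\in\fu(\zeta)^\perp$ and
$V(\xi)=w$. The vector field $\zeta\mapsto X\zeta-\zeta-V(\zeta)$ vanishes at $\xi$,
and its linearization there is
\[
 D=X-1-dV_\xi .
\]
Near $\xi$ each of the three summands of this vector field annihilates $F$. For the
radial field this holds because $\xi$ is interior to $\Sigma$. Differentiating at
$\xi$ gives $dF_\xi\circ D=0$. By \eqref{kernel} the image of $D$ lies in
$\hat\fg\xi+\fu^\perp$.

\emph{Step 3: the trace of $D$ on $\fg^*/\fu^\perp$.} By (c), the restriction of $V$
to $L_i$ takes values in the fixed space $\fu_{i+1}^\perp$. Thus
$dV_\xi(\fu_i^\perp)\subset\fu_{i+1}^\perp$ for all $i$. So $dV_\xi$ preserves
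$\fu^\perp$ and is nilpotent on $\fg^*/\fu^\perp=\fu^*$. Therefore
\begin{equation}\label{first}
 \tr(D|_{\fg^*/\fu^\perp})=-\tr(\ad X|_\fu)-\dim\fu .
\end{equation}

By Step 2, the same trace can be computed on the subspace
$(\hat\fg\xi+\fu^\perp)/\fu^\perp\cong\hat\fg/\fs$. For $Y\in\hat\fg$ equivariance
gives $e^{-tY}V(e^{tY}\xi)\in\fu^\perp$, whence $dV_\xi(Y\xi)\equiv Yw$ modulo
$\fu^\perp$. Since $(X-1)Y\xi=[X,Y]\xi+Yw$, we get
\[
 D(Y\xi)\equiv[X,Y]\xi\mod\fu^\perp .
\]
So $\ad X$ preserves $\fs$, and $D$ acts on $\hat\fg/\fs$ as $\ad X$. By
\eqref{unimod} its trace is $-\tr(\ad X|_\fs)$.

Now $\ad X$ acts as zero on $\fs/(\fs\cap\fa)$. By \eqref{bsum} we have
$(\fs\cap\fa)/(\fs\cap\fu)\cong\fb/\fu$. On this space $\ad X$ is skew for the
nondegenerate trace form, hence traceless. It follows that
\begin{equation}\label{second}
 \tr(D|_{\fg^*/\fu^\perp})=-\tr(\ad X|_{\fs\cap\fu}).
\end{equation}

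\emph{Step 4: conclusion.} Put $U=\fu/(\fs\cap\fu)$. From \eqref{first} and
\eqref{second} we find $\tr(\ad X|_U)=-\dim\fu$. On the other hand,
$\omega(Y,Y')=\xi([Y,Y'])$ is a symplectic form on $U$, and \eqref{scaling} gives
\[
 \omega([X,Y],Y')+\omega(Y,[X,Y'])=\xi([X,[Y,Y']])=-\omega(Y,Y').
\]
Hence $\tr(\ad X|_U)=-\frac12\dim U$. So $\dim\fu=\frac12\dim U\le\frac12\dim\fu$,
which contradicts \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The set $\{t>0\mid t\xi\sim\xi\}$ is a semialgebraic subgroup of the multiplicative
group $\R_+$. So it is trivial unless $\xi\in\Sigma$. Let $F_1$ be a semialgebraic
selection map for the coarser relation ``$\xi\sim t\zeta$ for some $t>0$''. For
$\xi\notin\Sigma$ define $\rho(\xi)$ to be the unique $t>0$ with $\xi\sim tF_1(\xi)$.
Put $\rho=1$ on $\Sigma$. Then $\rho$ is positive, semialgebraic,
$\hat G$--invariant and constant on leaves. Outside the null set $\Sigma$ it is
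homogeneous of degree one.

Being semialgebraic and positive, $\rho$ satisfies an equation
$\sum_{j=0}^kq_j\rho^j=0$ with polynomials $q_j$, where $k\ge1$ and $q_0,q_k\ne0$.
Cauchy's bound for the roots gives $\rho\le C/|q_k|$ and $1/\rho\le C/|q_0|$ on
bounded sets. Small negative powers of the modulus of a nonzero polynomial are
locally integrable. Together with homogeneity this shows that
\[
 \Delta_s(f)=(2\pi)^{-\dim\fg}\int_{\fg^*}\rho(\xi)^{-s}\hat f(\xi)\,d\xi
\]
is a holomorphic family of tempered distributions for small $|s|$. It is invariant
because $\fg$ is unimodular. It has the required homogeneity, and
$\Delta_0(f)=f(0)$. By Lemma \ref{support} its support lies in $\cN$.
\end{proof}

\section{Tracial maps on $\CL^*_G(M,E)$}

We first construct a functional on operators which need not be invariant.

\begin{prop}\label{Lambda}
Let $G$ be connected. Suppose that $\Delta_s$ is a Riesz family on a cone $\cC$ whose
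nonzero elements are nondegenerate. Then there is a linear functional $\Lambda$ on
$\CL^*_c(M,E)$ such that
\begin{enumerate}
\item $\Lambda(P)=\tr P$ if $P$ has order less than $-n$,
\item $\Lambda(PB)=\Lambda(BP)$ for $B\in\CL^*_G(M,E)$,
\item $\Lambda(hPh^{-1})=\Lambda(P)$ for $h\in G$,
\item on smooth families in $\CL^{m,k}_c$ with fixed support, $\Lambda$ commutes with
differentiation and with integration over compact parameter sets.
\end{enumerate}
\end{prop}
\begin{proof}
Put $u(Y)=\theta_P(\exp Y)$. Apply Theorem \ref{expansion} to a compact neighborhood
of the intersection of $\cC$ with a sphere. It shows that, in a small ball around
$0$, $u$ is smooth on a conic neighborhood of $\cC\setminus\{0\}$. Let $\chi$ be a
test function supported in this ball and equal to $1$ near $0$. With
$\psi=-\sum_jY_j\partial_j\chi$ we have
\[
 \chi(Y)-\chi(Y/\eps)=\int_\eps^1\psi(Y/r)\,\frac{dr}r .
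\]
The distribution $\Delta_s$ can be applied to any function which is smooth near $\cC$
and whose support meets $\cC$ in a compact set. By homogeneity,
\begin{equation}\label{cut}
 \Delta_s\big((\chi-\chi(\cdot/\eps))\,u\big)
 =\int_\eps^1r^{s-1}\Delta_s\big(\psi\,u(r\,\cdot)\big)\,dr .
\end{equation}
Near $\supp\psi$ the order of $\Delta_s$ is bounded, locally uniformly in $s$. So we
may insert \eqref{exp}. For small $s\ne0$ all $s+a$ are nonzero. Then \eqref{cut} is a
linear combination of terms $\eps^{s+a}\log^l\eps$, plus a constant, plus $o(1)$ as
$\eps\to0$. We denote the constant term of such an expansion by $\LIM$. Here it is
\begin{equation}\label{Lambdas}
 \Lambda_s(P)=\sum_{a,l}\frac{(-1)^l\,l!}{(s+a)^{l+1}}\,\Delta_s(\psi u_{a,l})
 +\int_0^1r^{s-1}\Delta_s(\psi R_r)\,dr .
\end{equation}
This function is meromorphic near $s=0$. We define $\Lambda(P)$ to be the constant term
of its Laurent series at $0$.

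The function $\chi$ occurs twice on the left of \eqref{cut}. We claim that either
occurrence may be replaced by another such function $\chi_1$ without changing
$\Lambda(P)$. A change of the first adds $\Delta_s((\chi_1-\chi)u)$ to $\Lambda_s(P)$.
This is holomorphic in $s$, and it vanishes at $s=0$ since $\chi_1-\chi=0$ near $0$. A
change of the second adds
\[
 \LIM_{\eps\to0}\ \eps^s\,\Delta_s\big((\chi-\chi_1)\,u(\eps\,\cdot)\big).
\]
This is zero for small $s\ne0$, again because all $s+a$ are nonzero. The claim follows,
and $\Lambda$ is well defined and linear.

Property (ii) now follows from Lemma \ref{flat}. By the same lemma, conjugation of $P$
by $h$ replaces $u$ by $u\circ\Ad(h)^{-1}$. Since $\Delta_s$ is invariant, this amounts
to a change of $\chi$, which proves (iii). Property (iv) follows from \eqref{Lambdas}
and the last statement of Theorem \ref{expansion}.

Finally let $P$ have order less than $-n$. The sum in \eqref{Lambdas} is then
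$s^{-1}\Delta_s(\psi)\tr P$. Differentiating
$\Delta_s(\chi(\cdot/\eps))=\eps^s\Delta_s(\chi)$ at $\eps=1$ gives
$\Delta_s(\psi)=s\Delta_s(\chi)$. So the sum tends to $\tr P$ as $s\to0$. The integral in
\eqref{Lambdas} vanishes at $s=0$, because $\psi=0$ near $0$. This proves (i).
\end{proof}

\begin{theorem}\label{existence}
Suppose that $G$ is linear and satisfies {\rm (iv)} of Theorem \ref{main}, or that
$\dim G>0$ and the action is locally free. Then $\tr_G$ extends from the operators of
order less than $-n$ to a trace $\Trbar$ on $\CL^*_G(M,E)$. This trace commutes with
differentiation and integration of smooth families as in Proposition \ref{Lambda}.
\end{theorem}
\begin{proof}
The identity component $G^0$ satisfies the same hypotheses. We have
$\CL^*_G\subset\CL^*_{G^0}$, and $\tr_G$ is a constant multiple of $\tr_{G^0}$. So we may
assume that $G$ is connected. Since $n\ge1$, the hypotheses imply $\fg\ne0$.

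We check that Proposition \ref{Lambda} applies. Suppose first that $\fg$ is reductive.
The action on the cosphere bundle is proper and cocompact, so it has finitely many
orbit types. Let $\ft_1,\dots,\ft_r$ be the Lie algebras of maximal tori of the
corresponding stabilizers. A torus fixes a nonzero covector if and only if it has a
non--isolated fixed point. Hence $\dim\ft_i<\rank\fg$. Every degenerate element is
conjugate to an element of some $\ft_i$. So the Riesz family of Proposition
\ref{reductive} has the required property.

Suppose next that $\fg$ is not reductive. If $G$ is linear, we use a faithful
representation and Theorem \ref{limit}. The stabilizers are compact, so their Lie
algebras consist of semisimple matrices. Thus $Y_M$ has no zeros for
$Y\in\cN\setminus\{0\}$. If the action is locally free, this holds for every $Y\ne0$,
and we may embed $\fg$ in some $\mathfrak{gl}(N,\R)$ by Ado's theorem.

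Now put
\begin{equation}
 \Trbar(A):=\Lambda(cA).
\end{equation}
By Proposition \ref{Lambda} (i) this equals $\tr_G(A)$ if the order is less than $-n$.
Let $A,B\in\CL^*_G(M,E)$. By properness, $cAc_h$ vanishes for $h$ outside a compact
subset of $G$. Using (ii)--(iv) and $dh^{-1}=dh$ we obtain
\[
\begin{split}
 \Trbar(AB)&=\int_G\Lambda(cAc_hB)\,dh=\int_G\Lambda(BcAc_h)\,dh\\
 &=\int_G\Lambda(Bc_{h^{-1}}Ac)\,dh=\Lambda(BAc)=\Lambda(cBA)=\Trbar(BA).
\end{split}
\]
\end{proof}

\begin{remark}\label{Rp}
Let $G=\R^p$, $M=M_0\times\R^p$ and
$\Delta_s(f)=(2\pi)^{-p}\int|\mu|^{-s}\hat f(\mu)\,d\mu$. Away from $Y=0$, the function
$\theta_{cA}$ is the inverse Fourier transform of the symbol valued trace ${\rm TR}(A)$
of \cite{LP}, up to the reflection $Y\mapsto-Y$. The polynomial ambiguity of
${\rm TR}$ corresponds to distributions supported at $Y=0$.

In this case the first $\chi$ in \eqref{cut} may be replaced by $1$. For small $s>0$,
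$\Lambda_s(cA)$ then equals $(2\pi)^{-p}$ times the regularized integral of
$|\mu|^{-s}{\rm TR}(A)(\mu)$. Indeed, both are linear functionals of a symbol. They agree
on symbols of low order, and both are homogeneous of degree $s-p$ under dilations. Their
difference vanishes because this degree does not occur in the expansion of
${\rm TR}(A)$. Taking constant terms at $s=0$ shows that $(2\pi)^p\,\Trbar$ is the
extended trace of \cite{Mel,LP}.
\end{remark}

\section{The index obstruction}

\begin{theorem}\label{obstruction}
Let $G$ be linear and $\fg$ reductive. Suppose that a torus $T\subset G$ with
$\dim T=\rank\fg$ has a non--isolated fixed point. Then for some $E$ there is an elliptic
$A\in\CL^0_G(M,E)$ with $\ind_G(A)\ne0$.
\end{theorem}
\begin{proof}
It suffices to treat connected $G$. Indeed, given such an operator for $G^0$, the direct
sum of its translates over $G/G^0$ is $G$--invariant, and all summands have the same
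index.

The Lie algebra of $T$ is a Cartan subalgebra, so the identity component of the center of
$G$ lies in $T$ and is compact. By the theorem of {\sc Borel} \cite{BorCK}, applied to the
semisimple part, and by Selberg's lemma, $G$ has a torsion free cocompact lattice
$\Gamma$.

Let $H$ be a maximal compact subgroup. By {\sc Abels} \cite{Abe} we have $M=G\times_HS$
for a closed $H$--manifold $S$. After conjugating $T$ we may assume that the non--isolated
fixed point $x$ lies in $S$. Then $T$ is a maximal torus of $H$. It fixes no nonzero vector
in $\fg/\fh$, so it fixes a vector $e\ne0$ in $T_xS$.

We use the topological index of \cite{AS} and identify tangent and cotangent bundles. Let
$b_0\in K_T(TS)$ be the direct image of $1$ under $\{x\}\to S$. Then $\ind_Tb_0=1$. The
restriction of $b_0$ to the zero section vanishes. To see this, recall that $b_0$ comes from
the Thom class of $T_xS\times T_xS$. The proper equivariant homotopy $v\mapsto(v,te)$,
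$0\le t\le1$, moves the zero section into the set where the Thom complex is exact.

Holomorphic induction $K_T(\cdot)\to K_H(\cdot)$ is natural, $K_H(\cdot)$--linear and maps
$1$ to $1$ \cite[\S4]{Ati}. Hence it commutes with restrictions and with the topological
index. The image $b\in K_H(TS)$ of $b_0$ therefore satisfies
\[
 \ind_Hb=1,\qquad b|_S=0 .
\]
Let $\beta\in K_H(\fg/\fh)$ be the class of the symbol of the de Rham complex. The product
$\beta b\in K_H(TM|_S)$ vanishes on the zero section. By the exact sequence of the disc and
sphere bundles, it is the boundary of a class in $K_H^{-1}$ of the sphere bundle. That class
is represented by a smooth equivariant map $\sigma$ from the sphere bundle to
${\rm GL}(E_0)$, for some representation $E_0$ of $H$. Now $\sigma$ extends to an invariant
elliptic symbol on $E=G\times_H(S\times E_0)$. Let $A\in\CL^0_G(M,E)$ have this principal
symbol.

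The group $\Gamma$ acts freely on $M$, and $A$ induces an elliptic operator $A_\Gamma$ on
the closed manifold $\Gamma\backslash M$. Choose $A$ and its parametrix with support close to
the diagonal. Then the error terms upstairs and downstairs have the same kernels on the
diagonal, and \eqref{index} gives
\[
 \ind A_\Gamma={\rm vol}(\Gamma\backslash G)\,\ind_G(A).
\]
The manifold $\Gamma\backslash M$ fibers over $\Gamma\backslash G/H$ with fiber $S$ and
structure group $H$. The symbol class of $A_\Gamma$ is the product of $b$ with the de Rham
class of the base. Since $\ind_Hb=1$, the multiplicative property of the index
\cite[Axiom (B3)]{AS} yields
\[
 \ind A_\Gamma=\chi(\Gamma\backslash G/H).
\]
By Hirzebruch proportionality this is a nonzero multiple of the Euler characteristic of the
compact dual of $G/H$. The latter is nonzero because $\rank\fh=\rank\fg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
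The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from
\eqref{index}. Theorem \ref{obstruction} gives (iii)$\Rightarrow$(iv). Theorem
\ref{existence} gives (iv)$\Rightarrow$(i) and the last assertion.
\end{proof}

\begin{remark}\label{nonlinear}
In Theorem \ref{existence} linearity serves only to keep nilpotent elements out of compact
subgroups, but it cannot simply be omitted. Let $G$ be the three--dimensional Heisenberg
group modulo an infinite discrete central subgroup, and let $H$ be its central circle. Take
$S=S^1$ with the trivial action, and replace $\beta$ above by the Dolbeault class twisted by
a nontrivial character of $H$. The corresponding line bundle over $G/H=\R^2$ has nonzero
curvature. The index formula of \cite{Wang} then gives $\ind_G(A)\ne0$, although $\fg$ is not
reductive. We do not know whether (i) and (iii) remain equivalent for all nonlinear groups.
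\end{remark}

\section{The eta--invariant and the determinant}\label{sec:eta}

From now on we assume the hypotheses of Theorem \ref{existence}. Inverses of elliptic
operators are in general not properly supported, so we first enlarge the algebra. Let
$H^k(M,E)$ be the Sobolev spaces defined by invariant metrics and connections. Let $\cJ$
consist of the invariant operators which map $H^{-k}$ continuously to $H^k$ for all $k$. They
have smooth kernels, and $\CL^*_G+\cJ$ is an algebra.

We call an elliptic $A\in\CL^m_G$ \emph{invertible} if it is an isomorphism
$H^k\to H^{k-m}$ for all $k$. If $B$ is a parametrix, then
$A^{-1}=B+A^{-1}(1-AB)\in\CL^*_G+\cJ$.

\begin{lemma}
Putting $\Trbar=\tr_G$ on $\cJ$ extends $\Trbar$ to a trace on $\CL^*_G+\cJ$.
\end{lemma}
\begin{proof}
The two functionals agree on $\CL^*_G\cap\cJ=\CL_G^{-\infty}$. For $R,R'\in\cJ$ the function
$\Phi(x,y)=\tr(k_R(x,y)k_{R'}(y,x))$ is invariant. By the Cauchy--Schwarz inequality
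$c(x)\Phi(x,y)$ is integrable. Inserting $\int_Gc_h(y)\,dh=1$ and using unimodularity, we get
$\iint c(x)\Phi=\iint c(y)\Phi$. This says that $\tr_G(RR')=\tr_G(R'R)$.

For $A\in\CL^*_G$, use an invariant cut--off function on $M\times M$ to write $R=R_1+R_2$.
Here $R_1\in\CL_G^{-\infty}$, and the kernels of $AR_2$ and $R_2A$ vanish on the diagonal.
Then $\tr_G(AR)=\tr_G(AR_1)=\tr_G(R_1A)=\tr_G(RA)$.
\end{proof}

Let $\varphi:G\to\R$ be a continuous homomorphism. The function
$t=\int_G\varphi(h)c_h\,dh$ satisfies $t(gx)=t(x)+\varphi(g)$. Hence $A\mapsto[A,t]$ is a
derivation of $\CL^*_G(M,E)$.

\begin{prop}
For invertible elliptic operators put $\eta_\varphi(A)=2\,\Trbar(A^{-1}[A,t])$. Then
\[
 \eta_\varphi(AB)=\eta_\varphi(A)+\eta_\varphi(B).
\]
\end{prop}
\begin{proof}
Apply $\Trbar$ to $(AB)^{-1}[AB,t]=B^{-1}(A^{-1}[A,t])B+B^{-1}[B,t]$.
\end{proof}

For $G=\R$ and $\varphi={\rm id}$ this is the eta--homomorphism of \cite{Mel}, in view of
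Remark \ref{Rp}.

Finally let $G$ be compact. Then $M$ is closed, and our assumption says that a maximal torus
has at most isolated fixed points. We normalize the Haar measure so that $\tr_G$ is the
operator trace. After averaging $\Trbar$ with the trace $A\mapsto\overline{\Trbar(A^*)}$, we
may assume that it is real on self--adjoint operators. We use the standard calculus of
complex powers and logarithms, including their smooth dependence on parameters
\cite{KV,Oki}. In particular, for an invertible self--adjoint elliptic $D\in\CL^m_G$, $m>0$,
we have $\sgn D\in\CL^0_G$. We put
\[
 \overline\eta(D):=\Trbar(\sgn D).
\]

\begin{theorem}\label{eta}
\mbox{}
\begin{enumerate}
\item Let $D_t$, $0\le t\le1$, be a smooth path of self--adjoint elliptic operators in
$\CL^m_G(M,E)$ with invertible endpoints. Then
\[
 \overline\eta(D_1)-\overline\eta(D_0)=2\,{\rm SF}(D_t),
\]
where ${\rm SF}$ is the spectral flow.
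\item The difference between the spectral eta--invariant $\eta(D)$ and $\overline\eta(D)$
depends only on the class of $D$ modulo $\CL^{m-n-1}_G$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Divide $[0,1]$ into intervals on each of which some real $\lambda$ avoids the spectrum of
$D_t$. On such an interval $F_t=\sgn(D_t-\lambda)$ is a smooth family with $F_t^2=1$. Hence
$\dot F=\frac12[F,F\dot F]$, and $\Trbar(F_t)$ is constant. For $\lambda<\lambda'$ the operator
$\sgn(D_t-\lambda)-\sgn(D_t-\lambda')$ is smoothing, and its trace is twice the number of
eigenvalues between $\lambda$ and $\lambda'$. Summing over the points of subdivision gives
twice the spectral flow.

(ii) Let $D-D'\in\CL_G^{m-n-1}$. Near $z=0$, the operators
$(\sgn D)|D|^{-z}-(\sgn D')|D'|^{-z}$ form a holomorphic family of order less than $-n$. Thus
$\eta(D)-\eta(D')=\tr(\sgn D-\sgn D')=\overline\eta(D)-\overline\eta(D')$.
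\end{proof}

Thus $\overline\eta$, unlike $\eta$ and the invariants $\eta_k$ of \cite{LP}, has no local
variation. For Dirac operators, the behaviour of the equivariant eta--invariant near the
identity of the group was studied by {\sc Goette} \cite{Goe} and by {\sc Liu} and {\sc Ma}
\cite{LM}. Theorem \ref{eta} applies to arbitrary invariant elliptic operators.

The zeta--regularized determinant has a multiplicative anomaly \cite{KV,Oki}. The trace
$\Trbar$ leads to a determinant without one.

\begin{theorem}
For invertible elliptic $A\in\CL^m_G(M,E)$, $m\ge0$, put
\[
 \Det(A):=\exp\big(\tfrac12\Trbar(\log A^*A)\big).
\]
Then $\Det(AB)=\Det(A)\Det(B)$ for any two such operators. If $A-1$ has order less than $-n$,
then $\Det(A)$ is the modulus of the Fredholm determinant of $A$.
\end{theorem}
\begin{proof}
In the last case $\log A^*A$ has order less than $-n$, which proves the second statement.

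Suppose that $B$ has positive order. Put $P=A^*A$, $P_t=B^*P^tB$ and
$L_t=\log P_t\in\CL^{0,1}_G$ for $0\le t\le1$. Duhamel's formula, which can be checked in an
eigenbasis of $P_t$, reads
\[
 \int_0^1P_t^{-r}\,\dot L_t\,P_t^r\,dr=P_t^{-1}\dot P_t=B^{-1}(\log P)B .
\]
The integrand is a smooth family in $\CL^{0,1}_G$. Applying $\Trbar$ gives
$\frac d{dt}\Trbar(L_t)=\Trbar(\log P)$. Integration over $t$ yields
$\Det(AB)=\Det(A)\Det(B)$.

If $B$ has order zero, choose an invertible invariant elliptic $Q$ of positive order. Then
\[
 \Det(AB)\Det(Q)=\Det(A\cdot BQ)=\Det(A)\Det(B)\Det(Q).\qedhere
\]
\end{proof}

\end{document}
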